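\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{}[section]
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\title{Existence of coherent systems on curves of given gonality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be a non-singular complex projective curve of genus $g$.
A coherent system of type $(r,d,k)$ consists of a vector bundle $E$ on $C$
of rank $r$ and degree $d$, together with a $k$-dimensional subspace
$V\subset H^0(E)$. For $\alpha>0$, it is called $\alpha$-stable if the
quantity $(d+\alpha k)/r$ strictly decreases on passing to any proper
subsystem. The expected dimension of the moduli space of $\alpha$-stable
systems is the Brill-Noether number (see \cite{BGMN})
$$\rho=r^2(g-1)+1-k(k-d+r(g-1)).$$
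When $V=H^0(E)$, the condition $\rho\ge 0$ becomes
$h^0(E)h^1(E)\le r^2(g-1)+1$. For slope $\mu(E)=g-1$, it allows about
$\sqrt g$ sections per unit of rank.

The basic problem is to decide which types occur (see \cite{N} for a
survey). For $k>r$ and a generic curve, Teixidor i Bigas \cite{T}
constructed systems that are $\alpha$-stable for every $\alpha$, with $d/r$
and $k/r$ close to the degree and the number of sections of a line bundle.
Higher rank can do better than line bundles. Mukai's bundles of rank two
do so on generic curves \cite{Mu}. On hyperplane sections of K3 surfaces,
which depend on at most $g+19$ moduli, there are bundles of slope $g-1$ with
about $g/4$ sections per unit of rank (see \cite{FL}). The supremum of
$h^0(E)/\rk E$ for stable bundles of slope near $g-1$ has recently been
singled out as an invariant of the curve in \cite{FKLR}.

In this paper we relate the problem to the gonality $\gamma$ of $C$.
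Line bundles on a generic $\gamma$-gonal curve are well understood
\cite{P,JR,LLV}, and the case of rank two is studied in \cite{CFK}.
By \cite[Theorem 1.1]{P}, a line bundle $L$ of degree $g-1$ on such a curve
satisfies $(h^0(L)-\ell)^2+\ell\gamma\le g$ for some $\ell\ge0$. Hence
\begin{equation}\label{lb}
h^0(L)\le \sqrt g+{g\over\gamma}.
\end{equation}
We shall show that in higher rank the term $g/\gamma$ is replaced by one of
order at least $g/\sqrt\gamma$, and that this happens on every curve.

\begin{Thm}\label{main} {\bf Theorem}
Let $a,b,t$ be positive integers with $ab\ge2$ and $t\ge 2$. Write
$$g=(2t-1)ab,\qquad n=ab+1,\qquad
r=(ab)!\prod_{i=0}^{a-1}{i!\over (b+i)!}.$$
A generic $n$-gonal curve of genus $g$ carries a stable vector bundle $E$
of rank $r$ with
$$\mu(E)=g-1+t(a-b),\qquad h^0(E)=tar,\qquad h^1(E)=tbr,$$
such that $(E,H^0(E))$ is $\alpha$-stable for every $\alpha>0$.
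\end{Thm}

Thus $h^0(E)h^1(E)$ exceeds $r^2g$ by the factor $t^2/(2t-1)$, and
$$\rho=1-r^2\big((t-1)^2ab+1\big).$$
By specialization we obtain an existence theorem for all curves.

\begin{Thm}\label{all} {\bf Theorem}
Let $C$ be any non-singular curve of genus $g$ and gonality $\gamma\ge3$.
Let $t$ be the largest integer with $(2t-1)(\gamma-1)\le g$.

a) For every positive multiple $\lambda$ of $t$, there is a semistable
bundle $E$ on $C$ with
$${h^0(E)\over\rk E}\ge\lambda,\qquad
{h^1(E)\over \rk E}\ge{g^2\over 4(\gamma-1)\lambda}-4\lambda .$$

b) There is a semistable bundle $E$ on $C$ of slope $g-1$ with
$${h^0(E)\over \rk E}\ \ge\ {g\over 2\sqrt{\gamma-1}}
\left(1-{17\over(\gamma-1)^{1/4}}\right).$$
\end{Thm}

For instance, take a generic curve of gonality close to $\sqrt g$. These
curves depend on more than $2g$ moduli. By (\ref{lb}), their line bundles of
degree $g-1$ have at most about $2\sqrt g$ sections, whereas b) gives about
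${1\over2}g^{3/4}$ sections per unit of rank.

\begin{Thm}\label{limits} {\bf Remark}
If $\gamma>g/3+1$, then $t=1$ and \ref{all} adds nothing to the classical
existence theorem. In particular, we obtain no new types on the generic
curve of genus $g$. That curve corresponds to the value $t=3/2$ in
\ref{main}. For $a,b$ even, the bundle $E$ is still defined for this value
and has at least $tar$ sections, but we have not proved that it is
semistable. For $a=b=2$ its invariants are those of Mukai's bundle in genus
eight. Nor do we know whether $g/\sqrt\gamma$ is the true order of growth on
a generic $\gamma$-gonal curve.
\end{Thm}

The bundle $E$ comes from a representation of the symmetric group. The
analogous bundles on $\PP^1$, including the formula for their degree, are
studied by Castryck, Vermeulen and Zhao \cite{CVZ}. Degeneration to
reducible covers has been used for such bundles by Bujokas and Patel
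\cite{BP}. The way in which stability is deduced from the gluing on a chain
of curves follows \cite{T}. The main new ingredient is the decomposition
\ref{split}.

\section{Background on covers and reducible curves}

We keep the notation of \ref{main} and write
$$m=ab=n-1,\qquad e=m-1+a-b.$$

Let $U$ be the irreducible representation of the symmetric group $S_m$ whose
Young diagram is a rectangle with $a$ rows of length $b$. Let $R$ be the
irreducible representation of $S_n$ obtained by adding a box to the first
row. For any representation, denote by $\tau$ the trace of a transposition
divided by the dimension.

\begin{Thm}\label{rep} {\bf Lemma}
The representation $R$ is a direct summand of $\Ind_{S_m}^{S_n}U$, and
$$\dim U=r,\qquad \dim R={nar\over a+b},$$
$$\tau(U)={b-a\over m-1},\qquad m\,\tau(R)=b-a+{a+b\over n}.$$
\end{Thm}

\begin{proof}
We use standard facts from \cite[Lecture 4]{FH}. The first assertion is the
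branching rule. The dimensions come from the hook length formula: the new
box changes the hook lengths $a,\dots,a+b-1$ of the first row into
$1,a+1,\dots,a+b$ and leaves the others unchanged.

By Frobenius' formula, for a diagram with $N$ boxes, ${N\choose 2}\tau$ is
the sum over the boxes of the column index minus the row index. This sum is
$m(b-a)/2$ for $U$ and $m(b-a)/2+b$ for $R$.
\end{proof}

Let $\pi:C\to\PP^1$ be a connected cover of degree $n$ and genus $g$. Assume
that it is simple, that is, it has $w=2g+2m$ distinct branch points. Let
$\widetilde C$ be the non-singular completion of the curve that parametrizes
the orderings $(x_1,\dots,x_n)$ of the unramified fibers. Then
$\widetilde C/S_n=\PP^1$, and $x_n:\widetilde C\to C$ is the quotient by
$S_m$.

\begin{Thm}\label{bundles} {\bf Definition}
We denote by $E(U)$ the vector bundle on $C$ whose local sections are the
$S_m$-equivariant regular maps from the corresponding open sets of
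$\widetilde C$ to $U$. For a representation $R'$ of $S_n$, the bundle $F(R')$
on $\PP^1$ is defined in the same way, using $S_n$-equivariant maps.
\end{Thm}

Note that an ordering $(x_1,\dots,x_n)$ of an unramified fiber identifies the
fiber of $E(U)$ at $x_n$ with $U$.

\begin{Thm}\label{slopes} {\bf Lemma}
One has $\pi_*E(U)=F(\Ind U)$ and
$$\mu(F(R))=-{w\over4}\,(1-\tau(R)),\qquad \mu(E(U))=-{we\over 4}.$$
\end{Thm}

\begin{proof}
The first equality is Frobenius reciprocity.

A point of $\widetilde C$ with non-trivial stabilizer is fixed by a single
transposition, which acts by $z\mapsto -z$ in a suitable local coordinate.
If $R^{\pm}$ are its eigenspaces, the equivariant maps are locally generated
by $R^+$ and $zR^-$. So the pull-back of $F(R)$ is a subsheaf of
$R\otimes\OO_{\widetilde C}$, of colength $\dim R^-$ at each of the
$w\,n!/2$ such points. Since $\dim R^-={1\over2}(1-\tau(R))\dim R$, this
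gives the slope of $F(R)$.

The cover $\widetilde C\to C$ is branched at the $w(m-1)$ points where $\pi$
is unramified and which lie over branch points of $\pi$. The same
computation gives $\mu(E(U))=-{w\over4}(m-1)(1-\tau(U))=-we/4$.
\end{proof}

We shall need the following classical facts.

\begin{Thm}\label{classical} {\bf Lemma}
Let $X$ be a generic curve of genus $m=ab$.

a) The set $\Lambda(X)$ of line bundles of degree $e$ with at least $a$
sections has exactly $r$ elements. For each $L\in\Lambda(X)$ one has
$h^0(L)=a$ and $h^0(K\otimes L^{-1})=b$, and the Petri map
$$H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$$
is an isomorphism.

b) For generic points $x_1,\dots,x_n$ of $X$, the complete series
$|x_1+\dots+x_n|$ is a pencil without base points and defines a simple
cover.
\end{Thm}

\begin{proof}
Part a) is the case $\rho=0$ of the theorems of Castelnuovo,
Griffiths-Harris and Gieseker (see \cite[Chapter V]{ACGH}).

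A generic line bundle of degree $m+1$ is non-special and has no base points.
The pairs formed by $X$ and such a line bundle depend on $4m-3$ moduli.
Covers with $w'$ distinct branch points depend on at most $w'-3$ moduli.
Hence the generic one has $4m$ distinct branch points, which proves b).
\end{proof}

\begin{Thm}\label{chain} {\bf Definition}
Let $X_1,\dots,X_t$ be generic curves of genus $m$. Let
$\pi_i:X_i\to B_i\cong\PP^1$ be simple covers given by complete pencils
$|A_i|$ of degree $n$. Choose distinct points $P_i,Q_i\in B_i$ that are not
branch points, and order the fibers over them. Form a chain of lines $B_0$
by gluing $Q_i$ to $P_{i+1}$, and a curve $C_0$ by gluing $\pi_i^{-1}(Q_i)$ to
$\pi_{i+1}^{-1}(P_{i+1})$ in the given order, for $i=1,\dots,t-1$. We call
$C_0\to B_0$ a chain of covers.
\end{Thm}

The arithmetic genus of $C_0$ is $tm+(t-1)(n-1)=(2t-1)m$.

\begin{Thm}\label{smooth} {\bf Lemma}
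A chain of covers is the special fiber of a family
${\mathcal C}\to{\mathcal B}\to\Delta$ over a non-singular curve, whose
other fibers are simple covers of $\PP^1$. The bundles $E(U)$ of these
fibers are the restrictions of a vector bundle on $\mathcal C$. On $C_0$,
this bundle is obtained from the bundles $E(U)$ of the $X_i$, by gluing their
fibers at the nodes through the identifications with $U$ given by
corresponding orderings.
\end{Thm}

\begin{proof}
The map $C_0\to B_0$ is an admissible cover, so the family exists by
\cite[\S4]{HM}. The map ${\mathcal C}\to{\mathcal B}$ is simply branched
along disjoint sections that avoid the nodes. It is \'etale elsewhere, in
particular over the nodes. Away from the branch sections, the orderings of
its fibers form a principal $S_n$-cover. Extend this cover over the sections
by normalization. There it is locally given by $z^2=y$, where $y$ is an
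equation of the section, so its formation commutes with restriction to the
fibers over $\Delta$. The sheaf of $S_m$-equivariant maps to $U$ is the
required bundle.
\end{proof}

\section{Sketch of the proof}

Let $\pi:C\to \PP^1$ be a simple cover of degree $n$ and genus
$g=(2t-1)m$, so that $w=4tm$. Write $A=\pi^*\OO(1)$. The bundle of
Theorem \ref{main} is
$$E=E(U)\otimes A^{N},\qquad N=t(e+1)-1 .$$
By \ref{slopes}, its slope is
$$-tme+nN=te+(t-1)n=g-1+t(a-b).$$

The sections of $E$ exist because $\pi_*E$ has a direct summand whose Euler
characteristic is larger than that of $E$. Indeed, \ref{rep} and
\ref{slopes} give
$$\mu(F(R))=-tm+t\Big(b-a+{a+b\over n}\Big)=-N-1+{t(a+b)\over n}.$$
As $F(R)(N)$ is a direct summand of $\pi_*E$, we obtain
\begin{equation}\label{sections}
h^0(E)\ \ge\ \chi(F(R)(N))={nar\over a+b}\cdot{t(a+b)\over n}=tar .
\end{equation}

It remains to prove that, for a generic cover, every non-zero subsheaf $F$
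of $E$ of rank $r'$ satisfies
$$(*)\qquad h^0(F)\le ta\,r',$$
$$(**)\qquad \chi(F)<t(a-b)\,r'\quad\mbox{ if } r'<r .$$
Condition $(**)$ says that $E$ is stable. Condition $(*)$ and
(\ref{sections}) give $h^0(E)=tar$, and then $h^1(E)=tbr$ by Riemann-Roch.
They also show that no subbundle has more sections per unit of rank than
$E$. So $(E,H^0(E))$ is $\alpha$-stable for all $\alpha>0$.

In the next section we treat the case $t=1$, where $E$ turns out to be the
direct sum of the $r$ line bundles in $\Lambda(X)$. This describes the limit
of $E$ on each component of a chain of covers. The irreducibility of $U$
allows us to choose the chain so that no partial sum on the first component
is glued to a partial sum on the second. The two inequalities then follow.
In the last section we specialize to an arbitrary curve.

\section{The limit coherent system}

Let $X$ be a generic curve of genus $m$ and let $L\in\Lambda(X)$. Write
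$V_L=H^0(L)$ and $W_L=H^0(K\otimes L^{-1})$. The diagram of $U$ has
$a=\dim V_L$ rows, and that of $U\otimes{\rm sgn}$ has $b=\dim W_L$ rows.
By Schur-Weyl duality \cite[Theorem 6.3]{FH}, these representations occur in
$V_L^{\otimes m}$ and $W_L^{\otimes m}$ respectively. Fix an invariant
non-degenerate symmetric form $\langle\ ,\ \rangle$ on $U$. We can then
choose non-zero tensors
$$s_L\in V_L^{\otimes m}\otimes U,\qquad s'_L\in W_L^{\otimes m}\otimes U,$$
such that $s_L$ is invariant under $S_m$ and $s'_L$ transforms by the sign.

We regard $s_L$ as a section of $(L\boxtimes\dots\boxtimes L)\otimes U$ on
$X^m$. Its value $s_L(x)$ at a point $x=(x_1,\dots,x_m)$ is a vector of $U$,
well defined up to a non-zero scalar. The same applies to $s'_L$. Let
$\Omega\subset X^m$ be the open set where the $x_i$ are distinct and
$h^0(K(-x_1-\dots-x_m))=0$.

\begin{Thm}\label{basis} {\bf Lemma}
For $x\in\Omega$, the vectors $s_L(x)$, $L\in\Lambda(X)$, form a basis of
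$U$.
\end{Thm}

\begin{proof}
Take $L,M\in\Lambda(X)$. In an orthonormal basis $u_1,\dots,u_r$ of $U$,
write $s_L=\sum v_i\otimes u_i$ and $s'_M=\sum w_i\otimes u_i$. As $U$ is
irreducible, the $v_i$ are linearly independent, and so are the $w_i$. Hence
the contraction
$$\sum_i v_i\otimes w_i\ \in\ (V_L\otimes W_M)^{\otimes m}$$
is not zero. It transforms by the sign, so it belongs to
$\bigwedge^m(V_L\otimes W_M)$. The pointwise product
$\langle s_L(x),s'_M(x)\rangle$ is the value at $x$ of its image under the
map induced by multiplication,
$$\textstyle\bigwedge^m(V_L\otimes W_M)\longrightarrow
\bigwedge^mH^0(K\otimes L\otimes M^{-1}).$$

If $L\ne M$, then $h^0(K\otimes L\otimes M^{-1})=m-1$ and the target is
zero. If $L=M$, the map is an isomorphism by \ref{classical}. The image is
then a non-zero multiple of $\det(\omega_i(x_j))$, where
$\omega_1,\dots,\omega_m$ is a basis of $H^0(K)$, and this determinant has no
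zeros on $\Omega$.

So the $r\times r$ matrix $\big(\langle s_L(x),s'_M(x)\rangle\big)$ is
diagonal and invertible. As $\dim U=r$, the lemma follows.
\end{proof}

\begin{Thm}\label{split} {\bf Proposition}
Let $\pi:X\to\PP^1$ be a simple cover given by a complete pencil $|A|$ of
degree $n$. Then
$$E(U)\otimes A^e\ \cong\bigoplus_{L\in\Lambda(X)}L .$$
If $(x_1,\dots,x_n)$ is an ordered unramified fiber, the fiber of the summand
$L$ at $x_n$ is the line of $U$ spanned by $s_L(x_1,\dots,x_m)$.
\end{Thm}

\begin{proof}
Cover $\PP^1$ by open sets over whose inverse images $L$ has a generator
$\ell$. The products $\ell(x_1)\cdots\ell(x_n)$ are $S_n$-invariant local
generators of $x_1^*L\otimes\dots\otimes x_n^*L$ on $\widetilde X$. Their
ratios are the norms of the transition functions of $L$. So this line bundle
is, equivariantly, the pull-back of the norm of $L$, which is
$\OO_{\PP^1}(e)$. We obtain an $S_m$-equivariant isomorphism
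$$x_1^*L\otimes\dots\otimes x_m^*L\ \cong\ x_n^*(A^e\otimes L^{-1}).$$
The pull-back of $s_L$ to $\widetilde X$ is $S_m$-invariant, so it defines a
map $L\to E(U)\otimes A^e$. Adding these maps, we get
$$\varphi:\bigoplus_{L\in\Lambda(X)}L\longrightarrow E(U)\otimes A^e .$$

Let $(x_1,\dots,x_n)$ be an ordered unramified fiber. As $|A|$ is a complete
pencil without base points, $h^0(x_1+\dots+x_m)=1$. By Riemann-Roch,
$(x_1,\dots,x_m)\in\Omega$. By \ref{basis}, $\varphi$ is an isomorphism at
$x_n$, so it is injective. Both sides have rank $r$, and the source has
slope $e$. Here $w=4m$, so by \ref{slopes} the target has slope $-me+ne=e$
as well. Therefore $\varphi$ is an isomorphism.
\end{proof}

We now choose the chain. For $S\subset\Lambda(X)$ and $x\in\Omega$, let
$U_S(x)$ be the span of the $s_L(x)$ with $L\in S$. This defines an
$S_m$-equivariant morphism from the irreducible variety $\Omega$ to a
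Grassmannian of $U$. If $S$ is non-empty and proper, this morphism is not
constant, as otherwise its value would be a proper subrepresentation of $U$.

Choose the covers $X_2,\dots,X_t$ and their ordered fibers as in
\ref{chain}, and denote by $(y_1,\dots,y_n)$ the ordered fiber over $P_2$.
Next take generic points $x_1,\dots,x_n$ on a generic curve $X_1$. Let
$\pi_1$ be the cover that they define by \ref{classical}, with
$(x_1,\dots,x_n)$ as the ordered fiber over $Q_1$. There are only finitely
many subspaces $U_T(y_1,\dots,y_m)$. Hence
\begin{equation}\label{generic}
U_S(x_1,\dots,x_m)\ne U_T(y_1,\dots,y_m)
\end{equation}
for all non-empty proper subsets $S\subset\Lambda(X_1)$ and
$T\subset\Lambda(X_2)$.

Take a family as in \ref{smooth}. Using the branch sections, choose a line
bundle on $\mathcal B$ of degree $e$ on $B_1$ and of degree $e+1$ on each of
$B_2,\dots,B_t$. Its total degree is $N$. Twisting the bundle of
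\ref{smooth} by it, we get a bundle $\mathcal E$ on $\mathcal C$ that
restricts to $E$ on the non-singular fibers. Let $E_0$ be its restriction to
$C_0$, and $E_i$ its restriction to $X_i$. Write $D_1=0$ and
$D_i=\pi_i^{-1}(P_i)$ for $i\ge2$. By \ref{split},
\begin{equation}\label{pieces}
E_i(-D_i)\cong\bigoplus_{L\in\Lambda(X_i)}L,\qquad i=1,\dots,t.
\end{equation}

\begin{Thm}\label{special} {\bf Lemma}
Every subsheaf $F\subset E_0$ that has the same rank $r'>0$ on all components
satisfies $(*)$ and $(**)$.
\end{Thm}

\begin{proof}
Let $F^i\subset F$ consist of the sections that vanish on
$X_1,\dots,X_{i-1}$. Then $F^1=F$ and $F^{t+1}=0$, and $G_i=F^i/F^{i+1}$ is a
subsheaf of $E_i(-D_i)$ of rank $r'$. By (\ref{pieces}), $G_i$ projects
injectively to the sum of some $r'$ of the line bundles $L$. Hence
$$h^0(G_i)\le ar',\qquad \chi(G_i)\le(a-b)r' .$$
Adding over $i$, we obtain $(*)$ and the weak form of $(**)$.

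Assume that $r'<r$ and $\chi(F)=t(a-b)r'$. Then the projections above are
isomorphisms. There are no non-zero maps between distinct line bundles of
the same degree, so each $G_i$ is equal to a partial sum in (\ref{pieces}).
Let $S$ and $T$ be the sets of summands of $G_1$ and $G_2$.

The image of $F$ in $E_2$ has rank $r'$ and contains $G_2$. It therefore lies
in the subbundle $G_2(D_2)$, whose fiber at the node $x_n=y_n$ is
$U_T(y_1,\dots,y_m)$. On the other hand, $F$ maps onto $G_1$, so every vector
of $U_S(x_1,\dots,x_m)$ is the value at that node of a local section of $F$.
Thus $U_S(x_1,\dots,x_m)\subset U_T(y_1,\dots,y_m)$. Both spaces have
dimension $r'$, and this contradicts (\ref{generic}).
\end{proof}

We can now finish the proof of Theorem \ref{main}. If a subsheaf violates
$(*)$, so does the subsheaf generated by its sections, which has
non-negative degree. So in a family of bundles on non-singular curves, it is
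enough to test $(*)$ and $(**)$ on subsheaves of finitely many ranks and
degrees. By properness of the Quot scheme and semicontinuity, the set of
members of the family on which $(*)$ or $(**)$ fails is closed.

Suppose that one of them fails on all non-singular fibers of $\mathcal C$.
After a finite base change, it fails for a subbundle of the generic fiber of
$\mathcal E$, say of rank $r'$. Extend this subbundle to a subsheaf of
$\mathcal E$ whose quotient is flat over $\Delta$. Its special fiber is a
subsheaf $F\subset E_0$ with the same Euler characteristic and at least as
many sections. At the generic point of each $X_i$, the local ring of
$\mathcal C$ is a discrete valuation ring and the quotient is free. So $F$
has rank $r'$ on every component, which contradicts \ref{special}.

Hence $(*)$ and $(**)$ hold for some simple cover of degree $n$ and genus
$g$. The Hurwitz scheme of these covers is irreducible \cite{F}, and the
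bundles $E$ form a family over it. So $(*)$ and $(**)$ hold for the generic
cover. This proves Theorem \ref{main}.

\section{Arbitrary curves}

\begin{Thm}\label{enlarge} {\bf Lemma}
Let $G$ be a vector bundle on a non-singular curve and let $c$ be an integer.
Assume that $\chi(H)\le c\,\rk H$ for every subsheaf $H$ of $G$. Then $G$ is
contained in a semistable bundle $E$ of the same rank with
$\chi(E)=c\,\rk E$.
\end{Thm}

\begin{proof}
If $\chi(G)=c\,\rk G$, take $E=G$. Otherwise, consider the subsheaves $H$
with $\chi(H)=c\,\rk H$. They are closed under sums, so there is a largest
one $H_0$, possibly zero. It is saturated and different from $G$. Choose an
elementary modification $G\subset G'$ of colength one in which $H_0$ remains
saturated.

If a subsheaf $H\subset G'$ had $\chi(H)>c\,\rk H$, then $H\cap G$ would
attain equality and so lie in $H_0$. As $H_0$ is saturated in $G'$, this
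would give $H\subset H_0\subset G$, which is impossible. So $G'$ satisfies
the hypothesis, and we conclude by induction on $c\,\rk G-\chi(G)$.
\end{proof}

\begin{Thm}\label{any} {\bf Proposition}
Let $C$ be a non-singular curve of genus $g\ge2$ and gonality $\gamma$. Let
$a,b,t$ be positive integers with $ab\ge\max(2,\gamma-1)$ and
$$j=(2t-1)ab-g\ge0 .$$
Then $C$ carries a semistable bundle $E$ of rank $r$ with
$$h^0(E)\ge tar,\qquad \chi(E)=(ta-tb+2j)\,r .$$
In particular, $h^1(E)\ge(tb-2j)r$.
\end{Thm}

\begin{proof}
Take a map $C\to\PP^1$ of degree $\gamma$ and $j$ distinct unramified fibers.
Identify two points in each of these fibers. The result is an irreducible
stable curve $C'$ of genus $(2t-1)ab$ with a map of degree $\gamma$ to
$\PP^1$. By the theory of admissible covers \cite{HM}, $C'$ is a limit of
non-singular curves with a $g^1_\gamma$, and hence with a $g^1_n$. Among the
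curves with a $g^1_n$, the simple covers of degree $n$ are dense (see
\cite[Chapter XXI]{ACG}).

So $C'$ is the special fiber of a one-parameter family whose generic fiber
carries, after a base change, a semistable bundle of rank $r$ with $tar$
sections and Euler characteristic $t(a-b)r$. This is Theorem \ref{main} if
$t\ge2$. If $t=1$, take the sum of the line bundles of \ref{classical}.
The relative moduli space of semistable sheaves is projective
\cite[Theorem 1.21]{S}. Hence, after a further base change, this bundle has a
flat limit $E'$ on $C'$ that is torsion-free and semistable. Thus
$h^0(E')\ge tar$, and $\chi(F)\le t(a-b)\rk F$ for every $F\subset E'$.

Let $\nu:C\to C'$ be the normalization and let $G$ be $\nu^*E'$ modulo
torsion. Then $E'\subset\nu_*G$, so $h^0(G)\ge tar$. At a node, $E'$ is a sum
of copies of $\OO_{C'}$ and $\nu_*\OO_C$. Therefore $\nu_*(G(-Z))\subset E'$,
where $Z$ is the divisor of the $2j$ points over the nodes. For $H\subset G$
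it follows that
$$\chi(H)=\chi(H(-Z))+2j\,\rk H\le(t(a-b)+2j)\,\rk H .$$
Now apply \ref{enlarge}.
\end{proof}

We turn to the proof of Theorem \ref{all}. As $\gamma\le g+1$, we have
$t\ge1$. Write $q=g/(2t-1)$, so that $q\ge\gamma-1\ge2$. The maximality of
$t$ gives $2t+1>g/(\gamma-1)$. Hence
\begin{equation}\label{area}
t^2q={g\,t^2\over 2t-1}>{g(2t+1)\over4}>{g^2\over4(\gamma-1)} .
\end{equation}
Proposition \ref{any} applies to all $a,b$ with $ab\ge q$, and then
$j=(2t-1)(ab-q)$.

For a), take $a=\lambda/t$ and $b=\lceil q/a\rceil$. Then $ab-q<a$, so
$j<2\lambda$. By (\ref{area}),
$$tb-2j>{t^2q\over\lambda}-4\lambda>{g^2\over4(\gamma-1)\lambda}-4\lambda .$$

For b), take
$$u=\lceil\sqrt q\,\rceil,\qquad v=\lfloor\sqrt{u^2-q}\rfloor,\qquad
a=u-v,\qquad b=u+v .$$
Then $0\le ab-q<2v+1$, so $2j<t(8v+4)$. Consider the bundle given by
\ref{any}. Its slope is an integer. If this slope is smaller than $g-1$,
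twist the bundle by an effective divisor, which does not decrease $h^0$. If
it is larger, twist by the negative of an effective divisor, which does not
decrease $h^1$. In this way we reach a semistable bundle $E$ of slope $g-1$
with
$${h^0(E)\over r}={h^1(E)\over r}\ge\min(ta,\ tb-2j)\ge t(u-7v-4).$$
Finally, $v^2\le u^2-q<2\sqrt q+1<3\sqrt q$, so $7v+4<17q^{1/4}$. Therefore
$${h^0(E)\over r}\ge t\sqrt q\,\big(1-17q^{-1/4}\big).$$
If $1-17(\gamma-1)^{-1/4}\le0$, there is nothing to prove. Otherwise b)
follows from (\ref{area}) and the inequality $q\ge\gamma-1$. This proves
Theorem \ref{all}.

\end{document}
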